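# Tame unitary modules of locally affine Lie algebras and classical current algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a real algebra with involution and $\mathfrak u(R)$ the Lie algebra of finitary skew-hermitian matrices of infinite size over $R$. This class contains the classical locally finite Lie algebras, the loop algebras underlying the locally affine Lie algebras of countably infinite rank, and their analogs of higher nullity. For every $R$, and allowing central extensions, we classify the irreducible unitary modules that are tame for $\mathrm O(\infty)$. Neither a highest weight nor positivity of the energy is assumed. Each such module is, in a unique way, the tensor product of a free field module, an energy representation and a tensor module. As consequences, the level is always a Fredholm index, and an irreducible graded module of non-zero level exists only in nullity one.

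## Introduction

Three kinds of unitary representations of classical infinite dimensional Lie algebras have been studied largely independently. Neeb [Ne10] constructed the highest weight modules $L(\lambda)$ of locally affine Lie algebras. Asymptotic representation theory produced the characters of $\mathrm U(\infty)$ [Vo76] and Olshanski's representations of infinite dimensional symmetric pairs [Ol90]. Finally, current algebras have the energy representation [Is76], [AH78], which has no highest weight.

The introduction of [Ne10] asks for larger classes of Lie algebras with representations like $L(\lambda)$, and for a theory that contains both the Kac–Moody and the locally finite case. Among locally extended affine Lie algebras, the weights needed for $L(\lambda)$ exist only in nullity at most one [Ne10, Thm. 2.8]. The later classification theorems for loop groups and gauge groups [Ne14], [JN24] assume that certain operators are bounded below. So the basic question remains: which unitary modules do these Lie algebras have if no such assumption is made?

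Some restriction is needed, because $\mathrm U(\infty)$ is not of type I. We use Olshanski's condition: under the constant matrices $K=\mathrm O(\infty)$, the module should be a sum of tensor representations. Under this condition we answer the question for all the Lie algebras $\mathfrak u(R)$ at once. The Classification Theorem 5.2 states that the irreducible tame unitary modules are exactly the modules
$$\operatorname{Hom}_G(\vartheta,\mathfrak F(Z))\otimes\mathfrak E(H)\otimes\mathfrak T(T),$$
and that the data are unique. The three factors are as follows.

- $\mathfrak F(Z)$ is a Fock space of free fermions and bosons. Its gauge group $G$ is a product of compact classical groups, and $\vartheta$ is an irreducible representation of $G$.
- $\mathfrak E(H)$ is the energy representation attached to a derivation of $R$ into a Hilbert bimodule.
- $\mathfrak T(T)$ is a tensor module. For loop algebras it is a product of evaluation modules.

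The modules $L(\lambda)$ belong to the fermionic part of the list (Example 6.2).

Section 1 contains the definitions. In Section 2 we show that the coordinate algebra acting on a tame module can be enlarged by one idempotent, which separates creation from annihilation operators. This takes the place of the missing energy condition. Section 3 describes the three constructions. In Section 4 we analyze the creation operators and extract the gauge group. Section 5 proves the classification, and Section 6 applies it to locally affine Lie algebras and to higher nullity. The appendix concerns modules that are given only on a dense subspace.

The closest earlier results are the following. For the classical symmetric pairs, where $R$ is finite dimensional, the modules with a $K$-fixed vector are known ([Vo76], [VK82], [Pi91], [OO98]). Olshanski [Ol90] constructed the other modules of these pairs by Howe duality and conjectured that his lists are complete. Nessonov [Nes86], [Nes03] obtained classification theorems for $\mathrm{GL}(\infty)$ and for groups of $\mathrm{GL}(\infty)$-valued functions. Okounkov [Ok97] solved the analogous problem for the infinite symmetric group. We know of no earlier classification of this kind for the unitary real forms of loop or current algebras.

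Several ideas in the proof are borrowed. Weak limits and the passage from $\mathrm O(\infty)$ to $\mathrm U(\infty)$ are Olshanski's. The product of fields imitates the coordinatization of root graded Lie algebras [BM92]. Lemma 4.2 is a variant of Ambrose's theorem [Am45], and its spectral argument follows [Ok97]. The gauge group comes from the Doplicher–Roberts theorem [DR89]. The same three series of gauge groups occur for bilocal fields of positive energy in [BNRT08].

Like [Ne10], we work with Lie algebra modules. We do not prove that every irreducible tame representation of a corresponding group can be differentiated. Scalar products are linear in the first argument.

## 1. Tame unitary modules

**Definition 1.1.** Let $R$ be a unital associative real algebra with involution, and $A=\mathbb C\otimes_{\mathbb R}R$. We write $a\mapsto a^\top$ for the linear and $a\mapsto a^*$ for the antilinear extension of the involution. Let $\mathfrak u(R)$ be the Lie algebra of skew-hermitian $\mathbb N\times\mathbb N$-matrices over $R$ with finitely many non-zero entries. Its complexification $\mathfrak g$ is spanned by the elements
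$$E_{ij}(a)=e_{ij}\otimes a-e_{ji}\otimes a^\top,\qquad\text{with}\quad E_{ij}(a)^*=E_{ji}(a^*).$$
The group $K=\bigcup_n\mathrm O(n)$ acts on $\mathfrak g$ by conjugation. For finite $S\subseteq\mathbb N$, let $K_S$ be the subgroup fixing the basis vectors $e_i$, $i\in S$.

**Example 1.2.** (a) Let $\mathcal T$ be the algebra of real trigonometric polynomials on $S^1$. Consider
$$R=\mathcal T,\quad \mathbb C\otimes\mathcal T,\quad \mathbb H\otimes\mathcal T,\quad \{f\in\mathbb C\otimes\mathcal T: f(-t)=\overline{f(t)}\},$$
with pointwise conjugation. Then $\mathfrak g$ is the loop algebra of $\mathfrak o_\infty$, $\mathfrak{gl}_\infty$ or $\mathfrak{sp}_\infty$, or the twisted loop algebra of $\mathfrak{gl}_\infty$. By [Ne10, §§5, 6], the commutator algebras are the centerless cores of the four minimal locally affine Lie algebras of countably infinite rank.

(b) Laurent polynomials in several variables and quantum tori with parameters of modulus one give examples of higher nullity. The algebras $C^\infty(M)$ give gauge algebras.

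(c) Finite dimensional $R$ give locally finite Lie algebras, such as $\mathfrak u_\infty\oplus\mathfrak u_\infty$, $\mathfrak u_{\infty,\infty}$ and $\mathfrak{gl}_\infty(\mathbb C)$.

(d) Replacing $R$ by $M_r(R)$ does not change the Lie algebra, but replaces $K$ by a smaller, block diagonal copy.

**Definition 1.3.** A *tame space* is a pre-Hilbert space
$$V=\bigoplus_{m\ge0}\big((\mathbb C^{(\mathbb N)})^{\otimes m}\otimes W_m\big)^{S_m},$$
where each $W_m$ is a Hilbert space with a unitary action of $S_m$. We call $m$ the *degree*. The completions $\overline V$ are exactly the unitary representations of $K$ in which the vectors fixed by some $K_S$ are dense ([Ki73], [Ol78]). Sums, tensor products and Fock spaces of tame spaces are formed as Hilbert spaces, after which we pass to the associated tame space.

The matrix units $e_{ij}$ act on $V$ by operators $N_{ij}$. The Lie algebra of $K$ acts by the operators $N_{ij}-N_{ji}$. We call $N_{ii}$ the *occupation number* of $i$. The *support* of $v\in V$ is the set of indices occurring in $v$. It lies in $S$ if and only if $K_S$ fixes $v$. We write $\operatorname{End}^\dagger(V)$ for the algebra of operators on $V$ that have an adjoint on $V$.

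**Definition 1.4.** A *tame unitary module* is a non-zero tame space $V$ with a linear map $\pi:\mathfrak g\to\operatorname{End}^\dagger(V)$ such that:

- (M1) $\pi(X^*)=\pi(X)^*$, and $[\pi(X),\pi(Y)]-\pi([X,Y])$ is a scalar.
- (M2) $\pi(E_{ij}(a))$ and $\pi(E_{kl}(b))$ commute if $\{i,j\}\cap\{k,l\}=\emptyset$.
- (M3) $\pi$ is $K$-equivariant, and $\pi(E_{ij}(1))=N_{ij}-N_{ji}$.

It is *irreducible* if no closed $K$-invariant subspace $0\ne U\ne\overline V$ has $U\cap V$ invariant under $\pi(\mathfrak g)$. An *equivalence* is a unitary $K$-map that intertwines the operators $\pi(X)$ up to additive scalars.

**Remark 1.5.** Condition (M2) holds for all cocycles of the form $\sum_{i,j}\omega(X_{ij},Y_{ji})$, in particular for the affine ones.

As for Harish-Chandra modules, $\pi$ is defined on all vectors of finite support and degree. By the closed graph theorem, each element of $\operatorname{End}^\dagger(V)$ is therefore bounded on the Hilbert space of vectors with given degree and support in a given finite set. Smaller domains are treated in the appendix.

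## 2. The algebra of local fields

**Lemma 2.1.** *Let $S$ be finite. Let $X^{(l)}\in\operatorname{End}^\dagger(V)$, $l\notin S$, satisfy $kX^{(l)}k^{-1}=X^{(l')}$ whenever $k\in K_S$ and $ke_l=e_{l'}$. Then there is an operator $X=\lim_lX^{(l)}\in\operatorname{End}^\dagger(V)$ with*
$$\langle Xv,w\rangle=\langle X^{(l)}v,w\rangle\quad\text{for }l\notin S\cup\operatorname{supp}v\cup\operatorname{supp}w.$$
*It commutes with every element of $\operatorname{End}^\dagger(V)$ that commutes with almost all $X^{(l)}$.*

*Proof.* For $l\notin S\cup\operatorname{supp}v$, the vector $X^{(l)}v$ is supported in $S\cup\operatorname{supp}v\cup\{l\}$. Its component with $l$ unoccupied does not depend on $l$, and we call it $Xv$. The adjoint of $X$ is $\lim_l (X^{(l)})^*$. The last assertion follows by taking matrix elements. ∎

A direct calculation gives
$$N_{ij}=\lim_l\,(N_{il}-N_{li})(N_{lj}-N_{jl}).\tag{2.1}$$
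Hence an element of $\operatorname{End}^\dagger(V)$ that commutes with $K_S$ also commutes with $N_{ij}$ for $i,j\notin S$.

**Lemma 2.2.** *A tame unitary module is irreducible if and only if every $C\in\operatorname{End}^\dagger(V)$ commuting with $K$ and $\pi(\mathfrak g)$ is a scalar.*

*Proof.* We may assume $C=C^*$. By (2.1), $C$ commutes with all $N_{ij}$, so it is given by bounded self-adjoint operators on the spaces $W_m$. Its spectral projections preserve $V$. They commute with $\pi(X)$, because the components of $\pi(X)$ between spaces of given degree and support are bounded intertwiners for $C$. Conversely, the projection onto an invariant subspace $U$ preserves $V$ and commutes with $K$ and $\pi(\mathfrak g)$. ∎

**Definition 2.3.** A *field* is a family $X=(X_{ij})$ in $\operatorname{End}^\dagger(V)$ for which $e_i\otimes e_j\mapsto X_{ij}$ is $K$-equivariant. We put $X^\top_{ij}=-X_{ji}$ and $X^*_{ij}=(X_{ji})^*$.

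A field is *normalized* if $\lim_lX_{ll}=0$. If $X_{ij}=0$ for all $i\ne j$, then equivariance shows that $X_{ii}$ is independent of $i$. So a normalized field is determined by its off-diagonal entries.

Two fields are *local* if $[X_{ij},Y_{kl}]=0$ whenever $\{i,j\}\cap\{k,l\}=\emptyset$. In this case we define an operator $\omega(X,Y)$ and a normalized field $XY$ by
$$\omega(X,Y)=\lim_m\lim_l\,[X_{ml},Y_{lm}],\qquad (XY)_{ij}=\lim_l\,[X_{il},Y_{lj}]-\delta_{ij}\,\omega(X,Y).$$
Note that $\omega(Y,X)=-\omega(X,Y)$.

**Proposition 2.4.** *For local fields $X$ and $Y$,*
$$\begin{aligned}[X_{ij},Y_{kl}]={}&\delta_{jk}(XY)_{il}-\delta_{il}(YX)_{kj}-\delta_{jl}(XY^\top)_{ik}+\delta_{ik}(Y^\top X)_{lj}\\&+\delta_{jk}\delta_{il}\,\omega(X,Y)-\delta_{jl}\delta_{ik}\,\omega(X,Y^\top).\end{aligned}\tag{2.2}$$

*Proof.* Both sides are equivariant functions of $e_i\otimes e_j\otimes e_k\otimes e_l$. We may assume that no index occurs more than twice. Indeed, suppose that $i$ occurs three or four times. Replace one occurrence by a new index $i'$ and apply $e_{ii'}-e_{i'i}$. The result is the given tensor minus tensors in which no index occurs more than twice.

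If $\{i,j\}\cap\{k,l\}=\emptyset$, both sides vanish. By exchanging $X$ and $Y$ and replacing $Y$ by $Y^\top$, the remaining cases reduce to $[X_{ij},Y_{jl}]$ and $C_{ij}:=[X_{ij},Y_{ji}]$, with $i,j,l$ distinct.

For a fourth index $j'$, apply $e_{jj'}-e_{j'j}$ to the relation $[X_{ij},Y_{j'l}]=0$. This gives
$$[X_{ij},Y_{jl}]=[X_{ij'},Y_{j'l}],$$
and the limit in $j'$ shows that both sides equal $(XY)_{il}$. Applying $e_{il}-e_{li}$ to the same identity gives $C_{ij}=C_{ij'}+C_{lj}-C_{lj'}$. The limit in $j'$ and $l$ is
$$C_{ij}=(XY)_{ii}-(YX)_{jj}+\omega(X,Y).\qquad∎$$

For a tame unitary module we consider the normalized fields
$$\pi(a)_{ij}=\pi(E_{ij}(a))-\delta_{ij}\lim_l\pi(E_{ll}(a)),\qquad p_{ij}=N_{ij}.$$

**Theorem 2.5.** *The fields $\pi(a)$ and $p$ generate an associative algebra $\mathcal B$ of pairwise local fields, with unit $\pi(1)$ and anti-automorphisms $\top$ and $*$. The map $a\mapsto\pi(a)$ is a homomorphism compatible with $\top$ and $*$, and*
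$$p=p^*=p^2,\qquad p^\top=1-p=:q.$$
*The operators $\lim_l\pi(E_{ll}(a))$ and $\omega(X,Y)$, $X,Y\in\mathcal B$, commute with $K$ and $\pi(\mathfrak g)$.*

*Proof.* The generators are pairwise local by (M2) and (2.1). By Lemma 2.1, pairwise locality is inherited by products, and the last assertion holds.

All identities can be checked on off-diagonal entries. For distinct indices, the Jacobi identity and locality give $[[X_{ij},Y_{jk}],Z_{kl}]=[X_{ij},[Y_{jk},Z_{kl}]]$, which is associativity. The scalar $[\pi(a)_{ij},\pi(b)_{jl}]-\pi(ab)_{il}$ changes sign under $e_i\mapsto-e_i$, so it vanishes. Equivariance says that $\pi(1)$ is the unit. The remaining identities are immediate. ∎

**Definition 2.6.** The module is *quasi-simple* if the operators in the last assertion of Theorem 2.5 are scalars. Irreducible modules are quasi-simple by Lemma 2.2. After subtracting scalars, we then assume that $\pi(E_{ij}(a))=\pi(a)_{ij}$, and we write $\omega(a,b)$ for $\omega(\pi(a),\pi(b))$.

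The operator $N_{ml}$ and its adjoint annihilate all vectors with $m$ and $l$ unoccupied. Hence $\omega(p,X)=0$, and (2.2) gives
$$[N_{kk},X_{ij}]=\delta_{ki}\big((p-q)X\big)_{ij}-\delta_{kj}\big(X(p-q)\big)_{ij}.\tag{2.3}$$
Put
$$P=p\mathcal Bp,\qquad I=p\mathcal Bq.$$
Then $P^\top=q\mathcal Bq$, $I^\top=I$ and $I^*=q\mathcal Bp$. By (2.3), for $x\in I$ the operator $x_{ij}$ raises the occupation numbers of $i$ and $j$. For $b\in P$, the operator $b_{ij}$ raises that of $i$ and lowers that of $j$.

In particular, $b_{ij}$ annihilates the vectors with $j$ unoccupied. For $i=j$ this uses that $b$ is normalized. It follows that $\omega(b,\cdot)=\omega(b^\top,\cdot)=0$.

## 3. Three constructions

In each construction we define operators $\rho(a)_{ij}$ and $\kappa(a)_{ij}$ and put
$$\pi(E_{ij}(a))=\rho(a)_{ij}-\rho(a^\top)_{ji}+\kappa(a)_{ij}+(\kappa(a^*)_{ji})^*.\tag{3.1}$$

**Definition 3.1.** A *tensor datum* of degree $m\ge0$ is a Hilbert space $T$ with a unitary action of $S_m$ and commuting unital $*$-representations $\rho_1,\dots,\rho_m$ of $A$ by bounded operators, which are permuted by $S_m$. It is *irreducible* if it is non-zero and has no non-trivial closed invariant subspace. On
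$$\mathfrak T(T)=\big((\mathbb C^{(\mathbb N)})^{\otimes m}\otimes T\big)^{S_m}$$
we put $\rho(a)_{ij}=\sum_se_{ij}^{(s)}\otimes\rho_s(a)$ and $\kappa(a)_{ij}=0$. Here $e_{ij}^{(s)}$ acts on the $s$-th factor.

**Definition 3.2.** A *Gaussian datum* is a tensor datum $H$ of degree $2$, with transposition $\sigma$, together with a linear map $\partial:A\to H$ such that
$$\partial(a^\top)=-\sigma\,\partial a,\qquad\partial(ab)=\rho_1(a)\,\partial b+\rho_2(b^\top)\,\partial a.$$
It is *reduced* if $\rho_1(A)\rho_2(A)\,\partial A$ spans a dense subspace.

Let $\mathfrak E(H)$ be the bosonic Fock space over $\mathfrak T(H)$. On it, $\rho(a)_{ij}$ is the second quantization of the operator in Definition 3.1, and $\kappa(a)_{ij}$ is the creation operator of the vector
$$2^{-1/2}\,(e_i\otimes e_j\otimes\partial a+e_j\otimes e_i\otimes\sigma\,\partial a).$$

**Definition 3.3.** Let $Z=Z_0\oplus Z_1$ be a $\mathbb Z/2$-graded Hilbert space and $\sigma$ the graded flip of $Z\otimes Z$. For even $\xi,\zeta\in Z\otimes Z$, define a trace class operator $\xi\zeta^*$ on $Z$ by
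$$(f\otimes g)(f'\otimes g')^*z=\pm\langle g,g'\rangle\langle z,f'\rangle f,\tag{3.2}$$
with the sign $+$ for odd $f$ and $-$ for even $f$.

A *free field datum* on $Z$ consists of even bounded operators $\rho(a)$ and even vectors $\kappa(a)\in Z\otimes Z$, both linear in $a\in A$, such that
$$\rho(1)=1,\qquad\rho(a^*)=\rho(a)^*,\qquad\kappa(a^\top)=-\sigma\kappa(a),$$
$$\kappa(ab)=(\rho(a)\otimes1)\kappa(b)+(1\otimes\rho(b^\top))\kappa(a),\qquad\rho(ab)=\rho(a)\rho(b)+\kappa(a)\kappa(b^*)^*.\tag{3.3}$$
It is *reduced* if no proper closed graded $\rho(A)$-invariant subspace $Z'$ satisfies $\kappa(A)\subseteq Z'\otimes Z'$. Its *gauge group* $G(Z)$ consists of the even unitary operators that commute with $\rho(A)$ and fix $\kappa(A)$ pointwise.

Let $\mathfrak F(Z)=S(\ell^2\otimes Z_0)\otimes\Lambda(\ell^2\otimes Z_1)$, and let $\psi_i(f)$ be the creation operator of $e_i\otimes f$. We define $\rho(a)_{ij}$ as the second quantization of $e_{ij}\otimes\rho(a)$. We define $\kappa(a)_{ij}$ by the rule $(f\otimes g)_{ij}=\psi_i(f)\psi_j(g)$.

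**Remark 3.4.** Identify $f\otimes g$ with the antilinear operator $z\mapsto\langle g,z\rangle f$. Then a free field datum is the same as a representation $r\mapsto\rho(r)+\kappa(r)$ of $R$ by bounded real linear operators on $Z_0$ and $Z_1$, subject to two conditions:

- The antilinear parts are Hilbert–Schmidt.
- The element $r^*$ acts by the adjoint of $r$ with respect to $\operatorname{Re}\langle\cdot,\cdot\rangle$ on $Z_1$ and $\operatorname{Im}\langle\cdot,\cdot\rangle$ on $Z_0$.

Thus $\mathfrak F(Z)$ is the pullback of the spin and the metaplectic representation (cf. [PS86]).

**Proposition 3.5.** *The space $V=\mathfrak F(Z)\otimes\mathfrak E(H)\otimes\mathfrak T(T)$, with $T\neq0$, is a quasi-simple tame unitary module, and*
$$\omega(a,b)=\langle\kappa(b),\kappa(a^*)\rangle-\langle\kappa(a),\kappa(b^*)\rangle+\langle\partial b,\partial(a^*)\rangle-\langle\partial a,\partial(b^*)\rangle.\tag{3.4}$$
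*The space $I$ is the smallest subspace of $(Z\otimes Z)\oplus H$ that contains all $(\kappa(a),\partial a)$ and is stable under the operators $\rho(a)$ on either factor and under the product*
$$(\xi,h)(\xi',h')^*(\xi'',h'')=\big((\xi\xi'^*\otimes1)\xi'',\,0\big).$$
*For $x,y\in I$, the number $\omega(y^*,x)$ is the scalar product $\langle x,y\rangle$. The field $xy^*$ acts on $Z$ by (3.2) and on $H$ and $T$ by zero.*

*Proof.* The fields in (3.1) are normalized and pairwise local. For distinct $i,j,l$, the canonical commutation and anticommutation relations on $\mathfrak F(Z)$ give
$$[\rho_{ij},\rho'_{jl}]=(\rho\rho')_{il},\qquad[\rho_{ij},\xi_{jl}]=((\rho\otimes1)\xi)_{il},\qquad[\xi_{ij},(\zeta_{lj})^*]=(\xi\zeta^*)_{il}.$$
Up to adjoints and the symmetry $\xi_{ij}=(\sigma\xi)_{ji}$, these are the only non-zero commutators with one common index. On $\mathfrak E(H)$ the same formulas hold with zero on the right of the third one. On $\mathfrak T(T)$ only the first one occurs.

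Consider the terms of $[\pi(a)_{ij},\pi(b)_{jl}]$ that raise the occupation number of $i$. By (3.3) and its analogs, their sum is $\rho(ab)_{il}+\kappa(ab)_{il}$. The other terms are obtained by applying $\top$ and $*$. Hence $\pi(a)\pi(b)=\pi(ab)$.

The same formulas describe $I$ and the fields $xy^*$. If $i\ne j$ are unoccupied in $v$, then $(y_{ij})^*x_{ij}v=\langle x,y\rangle v$. So $\omega$ is scalar and (3.4) holds. Finally, (M1) follows from (2.2). ∎

## 4. Creation operators and the gauge group

In this section $V$ is quasi-simple. For finite $S\subseteq\mathbb N$, let $W_S$ be the Hilbert space of vectors in which each index of $S$ is occupied once and no other index is occupied. Permutation matrices make $S\mapsto W_S$ a functor for bijections, so we may use arbitrary finite sets of labels. We call the induced maps *relabelings*. Put
$$\rho_s(b)=b_{ss}|_{W_S}\quad(b\in P,\ s\in S),\qquad c_{st}(x)=x_{st}:W_S\to W_{S\sqcup\{s,t\}}\quad(x\in I).$$
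For $x,y\in I$, put $\langle x,y\rangle=\omega(y^*,x)$.

**Lemma 4.1.** (a) *Each $\rho_s$ is a unital $*$-representation of $P$. Operators $\rho$, $c$, $c^*$ with disjoint labels commute. Moreover,*
$$c_{st}(x)=-c_{ts}(x^\top),\tag{4.1}$$
$$\rho_s(b)\,c_{st}(x)=c_{st}(bx),\qquad\rho_t(b)\,c_{st}(x)=c_{st}(xb^\top),\tag{4.2}$$
$$c_{st}(y)^*c_{st}(x)=\langle x,y\rangle,\tag{4.3}$$
$$c_{rt}(y)^*c_{st}(x)=-\tau_{sr}\,\rho_r(xy^*)\qquad(r\in S),\tag{4.4}$$
*where $\tau_{sr}$ relabels $r$ as $s$.*

(b) *The module is determined by the spaces $W_S$, the relabelings, and the operators $\rho_s(p\pi(a)p)$ and $c_{st}(p\pi(a)q)$.*

*Proof.* (a) For $l\notin S$, formula (2.2) gives $b_{ls}=[N_{ls},b_{ss}]$, which equals $\tau_{ls}\rho_s(b)$ on $W_S$. It also gives $b_{sl}b'_{ls}=(bb')_{ss}$ on $W_S$. Hence $\rho_s$ is multiplicative. Formula (4.1) is the definition of $\top$. In (4.2)–(4.4), the product in the opposite order vanishes on $W_S$. So the left sides are commutators, and (2.2) evaluates them.

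(b) The spaces $W_S$ with their relabelings determine $V$ as a module over $\mathfrak{gl}_\infty=\operatorname{span}\{N_{ij}\}$. A sum of submodules of tensor powers of $\mathbb C^{(\mathbb N)}$ is generated by its weight vectors with all occupation numbers at most $1$.

For $x\in I$, the map $e_i\otimes e_j\otimes v\mapsto x_{ij}v$ is $\mathfrak{gl}_\infty$-equivariant by (2.2). So it is determined by the operators $c_{st}(x)$. For $b\in P$, the form $(e_i\otimes v,e_j\otimes w)\mapsto\langle b_{ij}v,w\rangle$ on $\mathbb C^{(\mathbb N)}\otimes V$ is contravariant. So it is determined by the operators $\rho_s(b)$. The other two components of $\pi(a)$ are obtained from these by $\top$ and $*$. ∎

By (4.3), the form on $I$ is positive semidefinite. Let $\mathcal H$ be the associated Hilbert space. By (4.1) and (4.2), $\top$ is a unitary involution of $\mathcal H$, and $x\mapsto bx$ and $x\mapsto xb^\top$ are commuting bounded $*$-representations of $P$. The key estimate follows from (4.3) and (4.4):
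$$\|\rho_r(xy^*)\|\le\|x\|\,\|y\|.\tag{4.5}$$

Let $\mathcal J$ be the $C^*$-completion of the ideal $\operatorname{span}(II^*)$ of $P$, for the supremum of the operator norms in all representations $\rho_r$. By (4.5), the product $xy^*\in\mathcal J$ is defined for $x,y\in\mathcal H$. By (4.2), $\mathcal J$ acts on $\mathcal H$ from both sides. Lemma 4.1(a) and the identities of $\mathcal B$, such as $(xy^*)z=x(y^*z)$, extend by continuity.

If $k\in\mathcal J$ annihilates $\mathcal H$, then $k(xy^*)=(kx)y^*=0$ for all $x,y$, so $k=0$. Thus $\mathcal J$ acts faithfully on $\mathcal H$, and $P$ acts on $\mathcal J$ by bounded multipliers.

**Lemma 4.2.** (a) *$\mathcal J$ is a $c_0$-direct sum of algebras $\mathcal K(E_\alpha)$ of compact operators on Hilbert spaces $E_\alpha$.*

(b) *The space $\mathcal H_0=\{x:\mathcal Jx=0\}$ equals $\{x:xy^*=0\text{ for all }y\}$. It is invariant under $P$ and $\top$.*

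(c) *There is an involution $\alpha\mapsto\bar\alpha$ such that $\mathcal H_1:=\mathcal H_0^\perp\cong\bigoplus_\alpha E_\alpha\otimes E_{\bar\alpha}$ for the two actions of $\mathcal J$. If $e_\alpha\in\mathcal K(E_\alpha)$ are projections of rank one, then the line $e_\alpha\mathcal He_{\bar\alpha}^\top$ contains an element $u_\alpha$ with $u_\alpha u_\alpha^*=\pm e_\alpha$.*

*Proof.* (a) Let $x\in\mathcal H$ and $h=xx^*$. This element is self-adjoint but need not be positive. Let $\mu$ be its spectral measure at the vector $x$. For real continuous $f$ with $f(0)=0$, we have $f(h)^2h=(f(h)x)(f(h)x)^*$. So (4.5) gives
$$|t|\,f(t)^2\le\int f^2\,d\mu\qquad\text{for }t\in\operatorname{Spec}h.$$
Hence $\mu(\{t\})\ge|t|$ for each non-zero $t\in\operatorname{Spec}h$, and all these points are isolated.

The spectral projection $e$ of such a $t$ lies in $\mathcal J$. It equals $\pm uu^*$ with $u=|t|^{-1/2}ex$. Let $k_1,\dots,k_n\in e\mathcal Je$ be pairwise orthogonal positive elements of norm $1$. Then $k_\nu^2=\pm(k_\nu u)(k_\nu u)^*$, so $\|k_\nu u\|\ge1$, and $n\le\|u\|^2$. Therefore $e\mathcal Je$ is finite dimensional.

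By polarization, the elements $xx^*$ span a dense subspace of $\mathcal J$. So $\mathcal J$ is the closed span of its minimal projections, which implies (a).

(b) If $\mathcal Jx=0$, then $\mathcal J(xy^*)=0$, so $xy^*=0$. Conversely, suppose that $xy^*=0$ for all $y$. Then also $wx^*=0$ for all $w$, and
$$\langle(zy^*)x,w\rangle=\langle z,w(x^*y)\rangle=\langle z,(wx^*)y\rangle=0.$$
The second description shows invariance under $P$. For $x\in\mathcal H_0$, we have $z(y^*x)=(zy^*)x=0$ for all $z$. By faithfulness, $x^\top(y^\top)^*=(y^*x)^\top=0$. Hence $x^\top\in\mathcal H_0$.

(c) The space $e_\alpha\mathcal H$ is non-zero and lies in $\mathcal H_1$. By (b), the right action of $\mathcal J$ on it is non-degenerate. So there are an index $\beta$ and an element $0\ne x\in e_\alpha\mathcal He_\beta^\top$. Then $xx^*=\lambda e_\alpha$ with $\lambda\in\mathbb R$.

Since $e_\beta$ is minimal, $(xy^*)(xy^*)^*=x(y^*y)x^*$ is a multiple of $xx^*$. Thus $\lambda=0$ would imply $x\in\mathcal H_0$, and so $\lambda\ne0$. For $z\in e_\alpha\mathcal H$, we have $\lambda z=x(x^*z)$. Hence $e_\alpha\mathcal H$ is generated by $x$ under the right action, and it is isomorphic to $E_\beta$. Put $\bar\alpha=\beta$ and $u_\alpha=|\lambda|^{-1/2}x$. Applying $\top$ shows that $\alpha\mapsto\bar\alpha$ is an involution. ∎

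**Definition 4.3.** For a word $X=(\alpha_1,\dots,\alpha_n)$ and a finite set $S$, put
$$M(X,S)=\rho_1(e_{\alpha_1})\cdots\rho_n(e_{\alpha_n})\,W_{\{1,\dots,n\}\sqcup S}.$$
Let $\mathcal C$ be the following category. Its objects are the words. A morphism $X\to Y$ is a family of operators $M(X,S)\to M(Y,S)$, indexed by all $S$. It is required to be a linear combination of composites of relabelings, operators $c_{st}(u_\alpha)$ and their adjoints, none of which involve the labels in $S$. We write $\gamma_\alpha:\emptyset\to(\alpha,\bar\alpha)$ for the morphism $c_{12}(u_\alpha)$.

Since $S$ is arbitrary and operators with disjoint labels commute, concatenation of words is a tensor product on $\mathcal C$. The relabelings make it symmetric.

The element $u_\alpha^\top$ is a multiple of $u_{\bar\alpha}$. So (4.1), (4.3) and (4.4) allow us to move all operators $c^*$ to the right of all operators $c$. Therefore the morphism spaces are finite dimensional, and $\operatorname{End}(\emptyset)=\operatorname{End}(\alpha)=\mathbb C$. As the morphisms are families of Hilbert space operators, $\mathcal C$ is a $C^*$-category. By (4.4) and $u_\alpha u_\alpha^*=\pm e_\alpha$, the object $\bar\alpha$ is conjugate to $\alpha$.

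After adjoining direct sums and subobjects, we can apply the following theorem ([DR89]; see also [Mü07]).

**Theorem 4.4 (Doplicher–Roberts).** *Let $\mathcal C$ be a symmetric tensor $C^*$-category with conjugates, direct sums and subobjects, whose unit object has endomorphism algebra $\mathbb C$. Then there is a unitary symmetric tensor functor $F$ from $\mathcal C$ to finite dimensional $\mathbb Z/2$-graded Hilbert spaces, unique up to unitary monoidal isomorphism. The group $G$ of its unitary monoidal automorphisms is compact, and $F$ is an equivalence onto the category of finite dimensional unitary $G$-modules. The grading is given by a central element of $G$.*

**Remark 4.5.** Each $F_\alpha=F(\alpha)$ is irreducible, hence purely even or purely odd. By (4.4), the vector $F(\gamma_\alpha)\in F_\alpha\otimes F_{\bar\alpha}$ identifies $F_{\bar\alpha}$ unitarily with the dual of $F_\alpha$. In particular, $\|u_\alpha\|^2=\dim F_\alpha$ is an integer. If $\alpha=\bar\alpha$, this vector is symmetric or skew-symmetric by (4.1).

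The group $G$ consists of all families of unitary operators on the spaces $F_\alpha$ that fix these vectors. It is therefore a product of one unitary group for each pair $\alpha\ne\bar\alpha$, and one orthogonal or compact symplectic group for each $\alpha=\bar\alpha$.

## 5. The Classification Theorem

**Theorem 5.1.** *Let $V$ be quasi-simple. Then there are a reduced free field datum $Z$ with gauge group $G$, a reduced Gaussian datum $H$, and tensor data $T_{\vartheta,m}$ of degree $m$, such that*
$$V\cong\bigoplus_{\vartheta\in\widehat G,\ m\ge0}\operatorname{Hom}_G(\vartheta,\mathfrak F(Z))\otimes\mathfrak E(H)\otimes\mathfrak T(T_{\vartheta,m}).$$
*Every element of $\operatorname{End}^\dagger(V)$ commuting with $K$ and $\pi(\mathfrak g)$ is induced by endomorphisms of the data $T_{\vartheta,m}$.*

*Proof.* Write $a_+=p\pi(a)p\in P$ and $a_c=p\pi(a)q\in I$. By Theorem 2.5,
$$(ab)_c=a_+b_c+a_c\,\big((b^\top)_+\big)^\top,\qquad(ab)_+=a_+b_++a_c\,\big((b^*)_c\big)^*.\tag{5.1}$$
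In particular, $a\mapsto a_+$ is multiplicative on every space on which $\mathcal J$ acts by zero.

*Step 1: the Gaussian factor.* Let $H=\mathcal H_0$, with $\sigma x=-x^\top$ and the two actions of $A$ given by $a\mapsto a_+$. Let $\partial a$ be the component of $a_c$ in $\mathcal H_0$. By (5.1) this is a Gaussian datum. It is reduced, because those products of generators in $I$ that contain a factor from $I^*$ lie in $\mathcal J\mathcal H\subseteq\mathcal H_1$.

By (4.3), $c_{st}$ defines an isometry $H\otimes W_{S\setminus\{s,t\}}\to W_S$. Let $Q_{st}=Q_{ts}$ be the projection onto its range. These projections commute for disjoint pairs. For pairs with exactly one common label they are orthogonal, by (4.4) and Lemma 4.2(b). Let $W'_S$ be their common kernel. We obtain
$$W_S=\bigoplus_\Pi H^{\otimes\Pi}\otimes W'_{S\setminus\bigcup\Pi},\tag{5.2}$$
where $\Pi$ runs through the sets of disjoint pairs in $S$.

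The operators $\rho_s(b)$ commute with all the projections $Q$, and they act on the factor of (5.2) containing $s$. For $x\in\mathcal H_0$, the operator $c_{st}(x)$ adds the pair $\{s,t\}$ to $\Pi$. For $x\in\mathcal H_1$, it maps $W'_S$ into $W'_{S\sqcup\{s,t\}}$, again by (4.3), (4.4) and Lemma 4.2(b). So this operator and its adjoint act only on the last factor of (5.2).

*Step 2: the tensor factor.* The commuting representations $\rho_s$ of $\mathcal J$ decompose $W'_S$ as
$$W'_S=\bigoplus_{S=S_1\sqcup S_2}\ \bigoplus_{X=(\alpha_s)_{s\in S_1}}\Big(\bigotimes_{s\in S_1}E_{\alpha_s}\Big)\otimes M'(X,S_2).$$
Here $M'(X,S_2)$ consists of the vectors in $M(X,S_2)\cap W'_S$ that are annihilated by $\rho_s(\mathcal J)$ for all $s\in S_2$. For $s\in S_1$, the operator $\rho_s(b)$ acts on the factor $E_{\alpha_s}$ as the multiplier $b$. For $s\in S_2$, the map $a\mapsto\rho_s(a_+)$ is a $*$-representation of $A$ on $M'(X,S_2)$.

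For fixed $S_2$, the assignment $X\mapsto M'(X,S_2)$ is a $*$-functor on $\mathcal C$. By Theorem 4.4 and complete reducibility,
$$M'(X,S_2)=\bigoplus_{\vartheta\in\widehat G}\operatorname{Hom}_G(\vartheta,F(X))\otimes T_\vartheta(S_2).$$
The relabelings of $S_2$ and the operators $\rho_s(a_+)$, $s\in S_2$, are natural in $X$. So they act on the multiplicity spaces and make $T_{\vartheta,m}=T_\vartheta(\{1,\dots,m\})$ a tensor datum. With $Z=\bigoplus_\alpha E_\alpha\otimes F_\alpha$, graded by the parities of the $F_\alpha$, we obtain
$$W'_S=\bigoplus_{S=S_1\sqcup S_2}\ \bigoplus_\vartheta\operatorname{Hom}_G(\vartheta,Z^{\otimes S_1})\otimes T_\vartheta(S_2).\tag{5.3}$$

*Step 3: the free field factor.* Choose unit vectors $\eta_\alpha\in e_\alpha E_\alpha$, the same ones that fix the identifications in Step 2. By Lemma 4.2(c) and Remark 4.5, there is an isometry $j:\mathcal H_1\to Z\otimes Z$ that intertwines both actions of $\mathcal J$ and $P$ and satisfies
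$$j(u_\alpha)=\eta_\alpha\otimes\eta_{\bar\alpha}\otimes F(\gamma_\alpha).$$
For $x\in\mathcal H_1$, the operator $c_{st}(x)$ acts on (5.3) by inserting $j(x)$ at the positions $s,t$. This holds by construction for $x=u_\alpha$, and in general by (4.2).

We also have
$$j(x^\top)=-\sigma j(x),\qquad j(x)j(y)^*=xy^*\ \text{ on }Z.$$
By the intertwining property, it suffices to check this when $x$ and $y$ are among the $u_\alpha$. Then the two identities are the images under $F$ of (4.1) and (4.4). Indeed, (3.2) is precisely the operator that (4.4) defines on graded tensor powers of $Z$.

Let $\rho(a)$ be the action of $a_+$ on $Z$. Let $\kappa(a)$ be the image under $j$ of the $\mathcal H_1$-component of $a_c$. Then (5.1) gives (3.3), so $Z$ is a free field datum.

The closed space $j(\mathcal H_1)$ is generated by $\kappa(A)$ under the operators $\rho(a)$ and the triple product. It is not contained in $Z'\otimes Z'$ for any proper closed subspace $Z'$, so $Z$ is reduced. For the same reason, an element of $G(Z)$ fixes $j(\mathcal H_1)$ and commutes with $\mathcal J$. It is therefore a family of unitary operators on the $F_\alpha$ fixing the vectors $F(\gamma_\alpha)$. Hence $G(Z)=G$.

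*Step 4: conclusion.* We compare with the spaces $W_S$ of the three constructions.

- For $\mathfrak F(Z)$, the space $W_S$ is $Z^{\otimes S}$.
- For $\mathfrak E(H)$, it is the sum of the spaces $H^{\otimes\Pi}$ over the partitions $\Pi$ of $S$ into pairs.
- For $\mathfrak T(T)$, it is $T$ if $|S|=m$, and zero otherwise.

For a tensor product, one sums over the decompositions of $S$. Thus (5.2) and (5.3) identify the spaces $W_S$ of $V$, with their operators, with those of the asserted sum. Lemma 4.1(b) gives the equivalence.

An operator commuting with $K$ and $\pi(\mathfrak g)$ commutes with all fields in $\mathcal B$, by Lemma 2.1. So it respects each step above and acts only on the spaces $T_{\vartheta,m}$. ∎

**Theorem 5.2 (Classification Theorem).** *Let $R$ be any unital real algebra with involution. The irreducible tame unitary modules of $\mathfrak g=\mathfrak u(R)_{\mathbb C}$ are, up to equivalence, exactly the modules*
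$$V(Z,\vartheta,H,T)=\operatorname{Hom}_{G(Z)}(\vartheta,\mathfrak F(Z))\otimes\mathfrak E(H)\otimes\mathfrak T(T),$$
*where $Z$ is a reduced free field datum, $\vartheta$ is an irreducible unitary representation of $G(Z)$, $H$ is a reduced Gaussian datum, and $T$ is an irreducible tensor datum.*

*The group $G(Z)$ is a product of compact unitary, orthogonal and symplectic groups. The module determines $(Z,\vartheta)$, $H$ and $T$ up to isomorphism.*

*Proof.* By Theorem 5.1, every irreducible module has this form.

Conversely, let $Z$, $H$ and $T$ be given. We apply Section 4 and Theorem 5.1 to $V=\mathfrak F(Z)\otimes\mathfrak E(H)\otimes\mathfrak T(T)$ and show that they return the given data.

By Proposition 3.5, $\mathcal H$ is a closed subspace of $(Z\otimes Z)\oplus H$. The algebra $\mathcal J$ acts on $Z$ by compact operators and on $H$ and $T$ by zero. Hence $\mathcal H_1=\overline{\mathcal J\mathcal H}$ lies in $Z\otimes Z$. Since $\xi\xi^*=0$ implies $\xi=0$, the space $\mathcal H_0$ lies in $H$. As $H$ is reduced, $\mathcal H_0=H$.

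The closure of $\mathcal JZ$ is $\rho(A)$-invariant, and its tensor square contains $\mathcal H_1\supseteq\kappa(A)$. As $Z$ is reduced, this closure is $Z$. Therefore
$$Z=\bigoplus_\alpha E_\alpha\otimes F'_\alpha,\qquad F'_\alpha=e_\alpha Z,$$
and the spaces $F'_\alpha$ are finite dimensional.

The assignment $(\alpha_1,\dots,\alpha_n)\mapsto F'_{\alpha_1}\otimes\cdots\otimes F'_{\alpha_n}$ is a unitary symmetric tensor functor on $\mathcal C$. So we may take it as $F$ in Theorem 4.4. Step 3 then returns the datum $Z$. In particular, $G(Z)=G$ has the form described in Remark 4.5, and every $\vartheta\in\widehat G$ occurs in $\mathfrak F(Z)$.

Now consider the non-zero submodule $V(Z,\vartheta,H,T)$. It has the same scalars $\omega$, hence the same $\mathcal H$ and $\mathcal J$. It also has the same category $\mathcal C$, because restriction is a full tensor functor and the category of $G$-modules has no proper non-zero tensor ideal. Its only non-zero multiplicity space is $T$, attached to $\vartheta$. By the last assertion of Theorem 5.1 and Lemma 2.2, it is irreducible.

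Finally, an equivalence of modules intertwines the normalized fields, hence the algebras $\mathcal B$. All later constructions are canonical up to the choice of $F$, which is unique up to isomorphism, and the choices of $e_\alpha$, $u_\alpha$, $\eta_\alpha$, which are unique up to unitary operators on the $E_\alpha$ and phases. This proves uniqueness. ∎

## 6. Locally affine Lie algebras and higher nullity

**Example 6.1.** Let $R=\mathbb C[t^{\pm1}]$ with $t^*=t^{-1}$, so that $\mathfrak g$ is the loop algebra of $\mathfrak{gl}_\infty$. Let $\mathbf i$ be the imaginary unit of $R$. We spell out the data with $\kappa(\mathbf i)=0$ and $\partial\mathbf i=0$. These give the modules that are also tame for the constant loops $\mathrm U(\infty)$.

By Remark 3.4, $Z_1$ amounts to a complex Hilbert space $\mathcal L=\mathcal L_+\oplus\mathcal L_-$ with a unitary operator $t$ whose off-diagonal blocks are Hilbert–Schmidt. Here $Z_1=\mathcal L_+\oplus\overline{\mathcal L_-}$. The part $Z_0$ has the same description, except that $t$ is unitary for the indefinite form with signs $\pm$ on $\mathcal L_\pm$.

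The Gaussian datum amounts to a complex linear derivation of $\mathbb C[t^{\pm1}]$ into a Hilbert bimodule. Such a derivation is given by two commuting unitary operators and the cyclic vector $\partial t$, that is, by a finite positive measure on $S^1\times S^1$. Lebesgue measure on the diagonal gives the classical energy representation.

The irreducible tensor modules are the finite tensor products of evaluation modules at distinct points of $S^1$.

**Example 6.2.** Let $R=M_r(\mathbb C[t^{\pm1}])$, so that $\mathfrak g$ is the loop algebra of $\mathfrak{gl}_J$ with $J=\mathbb N\times\{1,\dots,r\}$. Let $\lambda$ be a weight of level $k\in\mathbb N$ with integer value $\lambda_s$ on the $s$-th block. For $\nu=1,\dots,k$, put $m_{\nu s}=\lfloor(\lambda_s+\nu-1)/k\rfloor$, so that $\sum_\nu m_{\nu s}=\lambda_s$. Take the fermionic datum
$$\mathcal L=L^2(S^1,\mathbb C^r)^{\oplus k},\qquad\mathcal L_+=\bigoplus_{\nu,s}t^{m_{\nu s}}H^2(S^1).$$
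We have $m_{\nu s}-m_{\nu s'}\ge\lfloor(\lambda_s-\lambda_{s'})/k\rfloor$. Hence the vacuum is annihilated by each root vector $e_{jj'}\otimes t^n$ with $j$ in block $s$, $j'$ in block $s'$ and $\lambda_s-\lambda_{s'}\ge kn$. After adding the scalars $\lambda_s$ to the diagonal operators, it generates the module $L(\lambda)$ of [Ne10, §4].

For $r=1$ the gauge group is $\mathrm U(k)$. By Theorem 5.2, each multiplicity space of $\mathrm U(k)$ in the Fock space is irreducible under the loop algebra.

**Corollary 6.3.** *For every irreducible tame unitary module and every unitary element $u\in A$, the operator $\rho(u)$ is Fredholm and*
$$\omega(u,u^*)=\operatorname{ind}\big(\rho(u)|_{Z_1}\big).$$
*In particular, this level is an integer, and only the fermions contribute to it.*

*Proof.* Applying $\partial$ to $uu^*=1$ gives $\|\partial(u^*)\|=\|\partial u\|$. So (3.4) yields $\omega(u,u^*)=\|\kappa(u^*)\|^2-\|\kappa(u)\|^2$. By (3.3),
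$$1-\rho(u)^*\rho(u)=\kappa(u^*)\kappa(u^*)^*,\qquad1-\rho(u)\rho(u)^*=\kappa(u)\kappa(u)^*.$$
The difference of the traces of these operators is the index. By (3.2), it follows that $\omega(u,u^*)$ is the index on $Z_1$ minus the index on $Z_0$. On $Z_0$, both $\rho(u)^*\rho(u)$ and $\rho(u)\rho(u)^*$ are at least $1$, so $\rho(u)$ is invertible there. ∎

The next theorem is the analog of [Ne10, Thm. 2.8] for modules without a highest weight. It applies to multiloop algebras and to quantum tori.

**Theorem 6.4.** *Let $A=\bigoplus_{\gamma\in\Gamma}A_\gamma$ be graded by a torsion free abelian group, where $\top$ preserves and $*$ reverses degrees. Assume that $\dim A_0<\infty$ and that each $A_\gamma$ contains a unitary element $u_\gamma$. Let $V$ be an irreducible tame unitary module whose completion has a compatible orthogonal $K$-invariant $\Gamma$-grading. If $\omega(u_\gamma,u_\gamma^*)\ne0$ for some $\gamma$, then $\Gamma\cong\mathbb Z$.*

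*Proof.* By Corollary 6.3, there is an $\alpha$ for which $d(\gamma)=\operatorname{ind}(\rho(u_\gamma)|_{E_\alpha})$ is not identically zero.

The compact connected group $\widehat\Gamma$ acts continuously on $\mathcal J$, so it preserves $\mathcal K(E_\alpha)$. The resulting projective representation on $E_\alpha$ lifts to a unitary one, since every continuous bicharacter of $\widehat\Gamma$ is trivial. Thus $E_\alpha=\bigoplus_{\beta\in\Gamma}E^\beta$, and $\rho(A_\gamma)$ maps $E^\beta$ into $E^{\beta+\gamma}$.

Let $n(\gamma,\beta)$ be the index of $\rho(u_\gamma):E^\beta\to E^{\beta+\gamma}$. It vanishes for almost all $\beta$, and $d(\gamma)=\sum_\beta n(\gamma,\beta)$. The map $\rho$ is multiplicative modulo compact operators, and the unit group of $A_0$ is connected. Hence
$$n(\gamma,\beta+\gamma')+n(\gamma',\beta)=n(\gamma+\gamma',\beta)=n(\gamma',\beta+\gamma)+n(\gamma,\beta).$$
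In particular, $d:\Gamma\to\mathbb Z$ is a homomorphism.

Multiply this identity by $\ell(\beta)$, where $\ell:\Gamma\to\mathbb Q$ is any homomorphism, and sum over $\beta$. This gives $\ell(\gamma')d(\gamma)=\ell(\gamma)d(\gamma')$. Since $d\ne0$, every $\ell$ vanishes on $\ker d$. As $\Gamma$ is torsion free, $d$ is injective. ∎

**Problem 6.5.** Consider an irreducible tame unitary representation of a group with Lie algebra $\mathfrak u(R)$. Are its vectors of finite support and degree always differentiable? A positive answer would carry Theorem 5.2 over to the groups.

## 7. Appendix. Automatic boundedness

The algebra $A$ is spanned by unitary elements for the loop algebras and quantum tori of Example 1.2. In this case the domain in Definition 1.4 is no restriction, provided that the natural form of Schur's Lemma holds.

**Proposition 7.1.** *Assume that $A$ is spanned by unitary elements. Let $V_0$ be a dense $K$-invariant subspace of a tame space $V$, and let $\pi:\mathfrak g\to\operatorname{End}^\dagger(V_0)$ satisfy (M1)–(M3). Suppose that each product of operators $\pi(E_{ij}(a))$ converges weakly to a scalar when all its indices are shifted to infinity. Then $\pi$ extends to a quasi-simple tame unitary module structure on $V$.*

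*Proof.* Let $V_1$ consist of the vectors of $V$ in the completion of $V_0$ for the seminorms $\|Yv\|$, where $Y$ runs through the algebra generated by $\pi(\mathfrak g)$.

For $v\in V_1$, the vector $w=\pi(X)v$ is supported in some set $\{1,\dots,s\}$, and it is $\mathrm O(2s)$-finite. Consider the simultaneous rotation in the planes $(e_i,e_{i+s})$, $i\le s$. Under it, a non-zero component of $w$ of degree $m$ has a non-zero Fourier coefficient of frequency $m$. So $w$ has bounded degree, and $V_1$ is invariant.

In the situation of Lemma 2.1, the vectors $YX^{(l)}v$ are, for large $l$, a fixed vector plus mutually orthogonal vectors of equal norm. So the Cesàro means of $X^{(l)}v$ converge in all the seminorms. Hence $V_1$ is stable under the limits used in Section 2. The algebra $\mathcal B$ is therefore defined on $V_1$, the operators $\omega(X,Y)$ are scalars by assumption, and Lemma 4.1(a) holds on the dense subspaces $W_S\cap V_1$.

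By (4.3) and (4.5), the operators $c_{st}(x)$ and $\rho_s(xy^*)$ are bounded. For unitary $u$, formula (5.1) gives $u_+u_+^*=p-u_cu_c^*$, so $\rho_s(u_+)$ is bounded. Thus $\rho_s(a_+)$ is bounded for every $a\in A$.

By the proof of Lemma 4.1(b), each $\pi(X)$ is then bounded on the vectors of $V_1$ with given degree and support. It extends to $V$ by continuity, and (M1)–(M3) persist. ∎
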